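\documentclass[10pt,envcountsame]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\EFop}{\exists\mathsf{F}}
\newcommand{\EGop}{\exists\mathsf{G}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\Leval}{\mathsf{eval}}
\newcommand{\Lret}{\mathsf{ret}}
\newcommand{\Lnext}{\mathsf{next}}
\newcommand{\Ptest}{\mathit{test}}
\newcommand{\Pcyc}{\mathit{cyc}}
\newcommand{\Pok}{\mathit{ok}}
\newcommand{\Pacc}{\mathit{acc}}
\newcommand{\Proot}{\mathit{root}}
\newcommand{\Pup}{\mathit{up}}
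\newcommand{\Pdown}{\mathit{down}}

\begin{document}

\title{Elementary lower bounds for branching-time\\ model checking of one-counter processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
G\"oller and Lohrey proved that model checking one-counter nets is
$\PSPACE$-complete already for one fixed $\CTL$ formula
$\exists\varphi_1\U\varphi_2$, where $\varphi_1$ and $\varphi_2$ are $\EF$
formulas. Their lower bound rests on two deep results: the conversion from
Chinese remainder representation to binary in logspace-uniform $\mathsf{NC}^1$,
and the serializability of $\PSPACE$. We prove the same theorem by a direct
reduction from QBF that needs only the Chinese remainder theorem and a
polynomial bound on the $k^{\text{th}}$ prime. The key is an encoding of truth
assignments by numbers which preserves the lexicographic order and in which
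every bit can be read off from small residues. We also shorten the proof of
$\PSPACE$-hardness for a fixed net. Finally, the encoding yields a fixed $\EF$
formula whose model checking problem is $\PNP$-complete, which answers a
question of G\"oller and Lohrey.
\end{abstract}

\section{Introduction}

A one-counter process (OCP) is a finite control together with a counter that can
be incremented, decremented and tested for zero. A one-counter net (OCN) is an
OCP without zero tests. Serre showed that the modal $\mu$-calculus, and hence
$\CTL$, can be model checked over OCPs in polynomial space \cite{Ser06}. For the
fragment $\EF$, G\"oller, Mayr and To gave an upper bound of $\PNP$
\cite{GMT09}. The matching lower bounds are due to G\"oller and Lohrey
\cite{GL09,GL13}. For $\CTL$ they proved $\PSPACE$-hardness both for a fixed net
(expression complexity) and for a fixed formula (data complexity).

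The bound on the data complexity is the difficult one. A net can check the
residue of its counter modulo a small prime, but it has no evident access to the
binary digits of the counter. The proof in \cite{GL09} bridges this gap with two
theorems from complexity theory:
\begin{itemize}
\item Chinese remainder representation can be converted to binary by
logspace-uniform $\mathsf{NC}^1$-circuits \cite{CDL01}, and
\item $\PSPACE$ is $\mathsf{AC}^0$-serializable \cite{HLSVW93}, a result that
builds on Barrington's theorem \cite{Bar89}.
\end{itemize}
The same method was later applied to succinct one-counter automata \cite{GHOW10}
and to parametric timed automata \cite{GH20}. Jan\v{c}ar, Osi\v{c}ka and Sawa
\cite{JOS18} showed how to avoid it for reachability games on succinct nets, but
they point out that their argument does not reprove the $\CTL$ bound of
\cite{GHOW10}. We know of no earlier proof of the fixed-formula theorem of
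\cite{GL09} that does without these two results.

In this paper we give such a proof (Theorem~\ref{T data}). It has the same
strength as the original: the formula has the form $\exists\varphi_1\U\varphi_2$
with $\EF$ formulas $\varphi_1,\varphi_2$, the systems are nets, and the
reduction works in logarithmic space. The two theorems above are replaced by two
observations.
\begin{itemize}
\item Binary notation is not needed. It is enough that the truth assignments
appear in lexicographic order among the counter values, possibly with large gaps
between them. Take pairwise coprime numbers $m_1,\ldots,m_n$, each a product of
small primes and each at least twice the previous one. Let $N$ be their product,
and encode $a_1\cdots a_n$ by $\sum_i a_iN/m_i$. The weights $N/m_i$ decrease
geometrically, so the order is preserved. Modulo $m_i$ only the $i^{\text{th}}$
summand survives, so $a_i$ can be read off from small residues.
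\item A control of constant size is not needed either, because the net is part
of the input. With $O(n)$ control locations and the ability to test residues,
one can run the usual depth-first evaluation of a quantified Boolean formula.
This takes a program of three lines.
\end{itemize}

We add two further results. Theorem~\ref{T expression} is the lower bound for a
fixed net. Its original proof is already elementary, and we give a shorter
variant so that both $\CTL$ lower bounds of \cite{GL09} are covered.
Theorem~\ref{T EF} states that the data complexity of $\EF$ is $\PNP$-complete.
This was left open in \cite[Section~8]{GL09}, where the obstacle is that
conversion to binary needs circuits of unbounded depth. To our knowledge the
result is new. Table~\ref{Tab} gives an overview.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|l|l|l}
\textbf{Problem} & \textbf{Complexity} & \textbf{Earlier lower bound} & \textbf{Here}\\ \hline
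$\CTL$, fixed formula & $\PSPACE$-complete & \cite{GL09}, via \cite{CDL01,HLSVW93} & Theorem~\ref{T data}\\ \hline
$\CTL$, fixed net & $\PSPACE$-complete & \cite{GL09} & Theorem~\ref{T expression}\\ \hline
$\EF$, fixed formula & $\PNP$-complete & $\mathsf{P}^{\mathsf{NP}[\log]}$-hard \cite{GMT09} & Theorem~\ref{T EF}
\end{tabular}
\end{center}
\caption{Model checking over one-counter nets.\label{Tab}}
\end{table}

Several ingredients come from earlier work. Encoding assignments by residues
modulo primes goes back to Stockmeyer and Meyer \cite{SM73}, and it was used for
one-counter nets in \cite{JKMS04}. An encoding with a block of primes for each
bit and a validity test is used by Haase \cite{Haa14}, who attributes it to
Gr\"adel. Our weights are the cofactors from the textbook proof of the Chinese
remainder theorem, and they form a superincreasing sequence as in \cite{MH78}.
What we add is the use of both properties at once. Sweeping through all
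assignments with little memory is the idea behind the bottleneck machines of Cai
and Furst \cite{CF91}. Fearnley and Jurdzi\'nski \cite{FJ13} traverse a game
tree with a single counter, using binary constants and inequality tests, which
are not available here. The translation of residue tests into a net
(Proposition~\ref{P net}) follows \cite[Section~7]{GL09}, and we prove it in
full.

Sections~\ref{S Pre} and~\ref{S OCP} fix the notation. Section~\ref{S Code}
introduces the encoding, and Section~\ref{S Data} proves the main theorem.
Sections~\ref{S Expression} and~\ref{S EF} treat the fixed net and the logic
$\EF$. They are not needed for the main theorem.

\section{Preliminaries}\label{S Pre}

We write $\N=\{0,1,2,\ldots\}$, $[i,j]=\{k\in\N\mid i\le k\le j\}$ and
$[j]=[1,j]$. Words in $\{0,1\}^n$ are identified with truth assignments to
$x_1,\ldots,x_n$. They are ordered lexicographically, with the first letter most
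significant. From number theory we use the Chinese remainder theorem and
Chebyshev's bound, by which the $k^{\text{th}}$ prime is $O(k\log k)$.

The problem QBF asks whether a given sentence
$\Qu_1x_1\cdots\Qu_nx_n\,F(x_1,\ldots,x_n)$ is true, where
$\Qu_i\in\{\exists,\forall\}$ and $F$ is in conjunctive normal form (CNF). It is
$\PSPACE$-complete under logspace reductions \cite{SM73,Sto76}. We assume that
$F$ has at least one clause and that no clause is empty.

\section{One-counter nets and computation tree logic}\label{S OCP}

A \emph{one-counter net} $\Omc$ consists of a finite set $Q$ of \emph{control
locations}, each labelled with finitely many atomic propositions, and a set of
\emph{transitions} $q\xrightarrow{k}q'$ with $q,q'\in Q$ and $k\in\{-1,0,1\}$.
Its \emph{states} are the pairs $(q,M)\in Q\times\N$, and $(q,M)$ carries the
propositions of $q$. A transition $q\xrightarrow{k}q'$ gives a step
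$(q,M)\to(q',M+k)$ whenever $M+k\ge0$. In the notation of \cite{GL09}, the set
$\delta_{>0}$ consists of all transitions and $\delta_0$ of those with $k\ge0$.
So our nets are OCNs, and in particular OCPs, in the sense of that paper.

We use $\CTL$ formulas built from atomic propositions by Boolean connectives and
the following operators. A \emph{$\varphi$-path} is a path all of whose states
satisfy $\varphi$.
\begin{itemize}
\item $s\models\exists\X\varphi$ if some successor of $s$ satisfies $\varphi$.
\item $s\models\exists\varphi_1\U\varphi_2$ if there is a path
$s=s_0\to\cdots\to s_\ell$ with $\ell\ge0$ such that $s_\ell\models\varphi_2$
and $s_j\models\varphi_1$ for all $j<\ell$.
\item $s\models\EGop\varphi$ if an infinite $\varphi$-path starts in $s$.
\end{itemize}
We put $\forall\X\varphi=\neg\exists\X\neg\varphi$ and
$\EFop\varphi=\exists\,\mathit{true}\U\varphi$. An \emph{$\EF$ formula} has no
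temporal operators other than $\exists\X$ and $\EFop$. Formulas are represented
as trees.

As in \cite{GL09}, the upper bounds are quoted. Given an OCP, a control location
$q$ and a formula $\varphi$, the question whether $(q,0)\models\varphi$ is in
$\PSPACE$ for $\CTL$ formulas \cite{Ser06} and in $\PNP$ for $\EF$ formulas
\cite{GMT09}. It remains to prove lower bounds.

\section{An order-preserving encoding of truth assignments}\label{S Code}

An \emph{atomic guard} is a pair $g=(p,R)$, where $p\ge1$ is written in unary
and $R\subseteq[0,p-1]$. A number $M\in\N$ satisfies $g$, written $M\models g$,
if $M\bmod p\in R$. A \emph{guard} is built from atomic guards by non-empty
conjunctions and disjunctions of any arity. The negation of a guard is again a
guard of the same nesting depth: exchange $\wedge$ with $\vee$ and complement
every set $R$.

Fix $n\ge1$. Cut the increasing sequence of primes into consecutive blocks
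$P_1,\ldots,P_n$ with $|P_i|=i$. Thus $P_1=\{2\}$, $P_2=\{3,5\}$,
$P_3=\{7,11,13\}$, and so on. Put
\[
m_i=\prod_{p\in P_i}p,\qquad N=m_1\cdots m_n,\qquad w_i=N/m_i .
\]
The \emph{code} of $a=a_1\cdots a_n\in\{0,1\}^n$ is the number
\[
\code{a}=a_1w_1+\cdots+a_nw_n .
\]
For $n=3$, for instance, $N=30030$ and the weights are $15015$, $2002$ and $30$.
For $i\in[n]$ and $b\in\{0,1\}$ we define the guards
\[
B_i^b=\bigwedge_{p\in P_i}\bigl(p,\{bw_i\bmod p\}\bigr)
\qquad\text{and}\qquad
C=\bigwedge_{i\in[n]}\bigl(B_i^0\vee B_i^1\bigr).
\]
Note that $M\models B_i^b$ if and only if $M\equiv bw_i\pmod{m_i}$.

\begin{lemma}\label{L code}
Let $a,a'\in\{0,1\}^n$, $i\in[n]$ and $b\in\{0,1\}$.
\begin{enumerate}
\item[(1)] $\code{a}<N$, and if $a$ lexicographically precedes $a'$, then
$\code{a}<\code{a'}$.
\item[(2)] $\code{a}\models B_i^b$ if and only if $a_i=b$.
\item[(3)] A number $M\in[0,N-1]$ satisfies $C$ if and only if it is a code.
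\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m_0=1$ and $w_0=N$. Each block has more primes and larger primes than
the one before, so $m_{j+1}\ge2m_j$ for $0\le j<n$. Hence $w_{j+1}\le w_j/2$,
and therefore $w_{j+1}+\cdots+w_n<w_j$ for all $j\in[0,n]$. The case $j=0$ gives
$\code{a}<N$. If $a$ precedes $a'$ and they first differ at position $j$, then
$\code{a'}-\code{a}\ge w_j-(w_{j+1}+\cdots+w_n)>0$.

(2) The number $m_i$ divides $w_j$ for all $j\ne i$, and it does not divide
$w_i$. Thus $\code{a}\equiv a_iw_i\pmod{m_i}$ and $w_i\not\equiv0\pmod{m_i}$.

(3) Every code satisfies $C$ by (2). Conversely, let $M<N$ satisfy $C$, and
choose $a$ such that $M\models B_i^{a_i}$ for all $i$. Then
$M\equiv\code{a}\pmod{m_i}$ for all $i$, so $M\equiv\code{a}\pmod N$ by the
Chinese remainder theorem. Both numbers lie in $[0,N-1]$, so they are equal.
\qed
\end{proof}

For a CNF formula $F(x_1,\ldots,x_n)$, let $\widehat F$ be the guard obtained by
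replacing each literal $x_i$ by $B_i^1$ and each literal $\neg x_i$ by $B_i^0$.
By Lemma~\ref{L code}(2),
\begin{equation}\label{E matrix}
\code{a}\models\widehat F\quad\Longleftrightarrow\quad F(a)=1 .
\end{equation}
The guards $B_i^b$, $C$ and $\widehat F$ can be computed from $1^n$ and $F$ in
logarithmic space. Indeed, the first $n(n+1)/2$ primes are polynomially bounded
in $n$ and can be enumerated by trial division. To obtain $w_i\bmod p$, multiply
those of them that lie outside $P_i$, reducing modulo $p$ after each factor. The
large numbers $m_i$, $w_i$ and $N$ are never written down.

\section{A fixed $\CTL$ formula is hard for $\PSPACE$}\label{S Data}

The reduction has two steps. We first evaluate a quantified Boolean formula with
an automaton that can test guards. We then let a fixed formula enforce the
guards.

A \emph{guarded automaton} has finitely many locations and finitely many edges
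$(q,G,k,q')$, where $G$ is a guard and $k\in\{0,1\}$. Such an edge allows the
step $(q,M)\to(q',M+k)$ whenever $M\models G$.

\subsection{Evaluating a quantified Boolean formula}

Let $\Phi=\Qu_1x_1\cdots\Qu_nx_n\,F$ be an instance of QBF. For $i\in[0,n]$ and
$u\in\{0,1\}^i$, let $\val(u)\in\{0,1\}$ be the truth value of
$\Qu_{i+1}x_{i+1}\cdots\Qu_nx_n\,F(u,x_{i+1},\ldots,x_n)$. So $\val(\varepsilon)$
is the truth value of $\Phi$. Put $\nu_i=1$ if $\Qu_i=\forall$, and $\nu_i=0$ if
$\Qu_i=\exists$. For $i\in[n]$ and $u\in\{0,1\}^{i-1}$ we have
\begin{equation}\label{E val}
\val(u)=\begin{cases}
\val(u1)&\text{if }\val(u0)=\nu_i,\\
\val(u0)&\text{otherwise.}
\end{cases}
\end{equation}
The guarded automaton $\Amc_\Phi$ is given by the following program, where
$i\in[n]$ and $b\in\{0,1\}$:
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\Leval: & \textbf{if }\widehat F
  & \textbf{then goto }\Lret_n^1 & \textbf{else goto }\Lret_n^0\\[1mm]
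\Lret_i^b: & \textbf{if }b=\nu_i\text{ and }B_i^0
  & \textbf{then goto }\Lnext_i & \textbf{else goto }\Lret_{i-1}^b\\[1mm]
\Lnext_i: & \textbf{if }C\wedge B_i^1
  & \textbf{then goto }\Leval & \textbf{else increment and goto }\Lnext_i
\end{array}
\]
Each line stands for two edges with complementary guards. The exception is
$\Lret_i^b$ with $b\ne\nu_i$, which has a single edge with the always true guard
$(1,\{0\})$. The locations $\Lret_0^0$ and $\Lret_0^1$ have no outgoing edges.
Thus every state has at most one successor, and all guards have nesting depth at
most four.

The counter points to a leaf of the tree of assignments. Being in $\Lret_i^b$
means that the ancestor of this leaf at depth $i$ has value $b$.

\begin{lemma}\label{L run}
For all $i\in[0,n]$ and $u\in\{0,1\}^i$ there is $v\in\{0,1\}^{n-i}$ such that
\[
\bigl(\Leval,\code{u0^{n-i}}\bigr)\ \to^*\ \bigl(\Lret_i^{\val(u)},\code{uv}\bigr)
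\quad\text{in }\Amc_\Phi .
\]
\end{lemma}

\begin{proof}
We use downward induction on $i$. The case $i=n$ is (\ref{E matrix}). Assume the
statement for some $i\ge1$. Let $u\in\{0,1\}^{i-1}$ and $b=\val(u0)$. By the
induction hypothesis for $u0$, the run from $(\Leval,\code{u0^{n-i+1}})$ reaches
a state $(\Lret_i^b,\code{u0v})$.

\medskip\noindent
\emph{Case A: $b\ne\nu_i$.} The next state is $(\Lret_{i-1}^b,\code{u0v})$, and
$b=\val(u)$ by (\ref{E val}).

\medskip\noindent
\emph{Case B: $b=\nu_i$.} Since $\code{u0v}\models B_i^0$, the run moves to
$\Lnext_i$. There it increments the counter until $C\wedge B_i^1$ holds. The
number $\code{u10^{n-i}}$ satisfies this guard. By Lemma~\ref{L code}(1) and
(3), every $M\models C$ with $\code{u0v}\le M<\code{u10^{n-i}}$ is the code of a
word that begins with $u0$, and so it violates $B_i^1$. Hence the run reaches
$(\Leval,\code{u10^{n-i}})$. By the induction hypothesis for $u1$, it continues
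to a state $(\Lret_i^{\val(u1)},\code{u1v'})$. Now $B_i^0$ fails, so the next
state is $(\Lret_{i-1}^{\val(u1)},\code{u1v'})$. Finally, $\val(u1)=\val(u)$ by
(\ref{E val}).
\qed
\end{proof}

Taking $i=0$, we see that the unique run from $(\Leval,0)$ stops in $\Lret_0^1$
if $\Phi$ is true, and in $\Lret_0^0$ if $\Phi$ is false.

\subsection{Enforcing the guards}

The \emph{cycle} of an atomic guard $g=(p,R)$ is the net with control locations
$g_0,\ldots,g_{p-1}$ and transitions $g_j\xrightarrow{-1}g_{(j+1)\bmod p}$. All
its locations are labelled with $\Pcyc$, and $g_j$ is also labelled with $\Pok$
if $j\in R$. The only maximal path from $(g_0,M)$ ends in $(g_{M\bmod p},0)$, and
this is the only state on it without a successor. Hence
\begin{equation}\label{E cycle}
(g_0,M)\models\omega\quad\Longleftrightarrow\quad M\models g,
\qquad\text{where }\ \omega=\EFop(\Pok\wedge\neg\exists\X\,\Pcyc).
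\end{equation}
We fix the $\EF$ formula
\[
\varphi\ =\ \Ptest\to\exists\X(\Pcyc\wedge\omega).
\]

\begin{proposition}\label{P net}
The following can be computed in logarithmic space.

\noindent
INPUT: A guarded automaton $\Amc$ whose guards have nesting depth at most four.

\noindent
OUTPUT: An OCN $\Omc(\Amc)$ that contains the locations of $\Amc$ and satisfies,
for all states $s,s'$ of $\Amc$:
\begin{enumerate}
\item[(1)] $\Amc$ has a run from $s$ to $s'$ if and only if $\Omc(\Amc)$ has a
$\varphi$-path from $s$ to $s'$.
\item[(2)] $\Amc$ has an infinite run from $s$ if and only if $\Omc(\Amc)$ has
an infinite $\varphi$-path from $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make all guards atomic. An edge with guard $G_1\vee\cdots\vee G_\ell$
is replaced by $\ell$ parallel edges with guards $G_1,\ldots,G_\ell$ and the
same increment. An edge with guard $G_1\wedge\cdots\wedge G_\ell$ is replaced by
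a chain of $\ell$ edges with guards $G_1,\ldots,G_\ell$ through fresh locations,
where only the last edge carries the increment. In both cases the replacement
can be traversed exactly when the old edge could be taken, and it has the same
effect. So reachability between the old states and the existence of infinite
runs from them are unchanged. Four rounds of replacements suffice, and each
round needs only logarithmic space.

Now replace every edge $(q,g,k,q')$ by a fresh location $t$ labelled with
$\Ptest$, a fresh copy of the cycle of $g$, and the transitions
\[
q\xrightarrow{0}t,\qquad t\xrightarrow{k}q',\qquad t\xrightarrow{0}g_0 .
\]
No other location is labelled. By (\ref{E cycle}), we have $(t,M)\models\varphi$
if and only if $M\models g$. In all other locations $\varphi$ holds trivially. A
path that enters a cycle cannot leave it and is finite. Consider the
$\varphi$-paths from $s$ that are infinite or end in a state of $\Amc$. They
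avoid the cycles, so they are exactly the corresponding runs of the automaton
with atomic guards, with each step split in two.
\qed
\end{proof}

\begin{theorem}\label{T data}
For the fixed $\EF$ formulas $\varphi$ and $\Pacc$, the following problem is
$\PSPACE$-complete under logspace reductions.

\noindent
INPUT: An OCN $\Omc$ and a control location $q$ of $\Omc$.

\noindent
QUESTION: Does $(q,0)\models\exists\,\varphi\U\Pacc$ hold?
\end{theorem}

\begin{proof}
Given an instance $\Phi$ of QBF, compute $\Amc_\Phi$ and then $\Omc(\Amc_\Phi)$
in logarithmic space. Label the location $\Lret_0^1$, and no other, with the
proposition $\Pacc$. Note that $\varphi$ holds in this location. By
Proposition~\ref{P net}(1), we have $(\Leval,0)\models\exists\,\varphi\U\Pacc$
if and only if the run of $\Amc_\Phi$ from $(\Leval,0)$ reaches $\Lret_0^1$. By
Lemma~\ref{L run}, this happens if and only if $\Phi$ is true. The upper bound
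is from \cite{Ser06}.
\qed
\end{proof}

The variant for the operator $\EGop$, also from \cite{GL09}, follows at once.

\begin{corollary}
Theorem~\ref{T data} also holds for the fixed formula $\EGop\varphi$.
\end{corollary}

\begin{proof}
Add to $\Amc_\Phi$ a loop at $\Lret_0^1$ with the always true guard. The run
from $(\Leval,0)$ is then infinite if and only if $\Phi$ is true. Apply
Proposition~\ref{P net}(2).
\qed
\end{proof}

\section{A fixed net is hard for $\PSPACE$}\label{S Expression}

When the net is fixed, the formula has to do the work, and we use binary
notation. Let $\bit_i(M)=\lfloor M/2^{i-1}\rfloor\bmod2$ for $i\ge1$. We keep
two ideas from \cite[Section~5]{GL09}. A cycle of four locations computes each
bit from the one below it. Moreover, the value to be tested is stored in the
control location, so that each formula contains its predecessor only once. The
treatment of the quantifiers is different.

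The net $\Omc_{\mathrm{fix}}$ has the eight control locations
$v_0,v_1,e_0,e_1,c_0,\ldots,c_3$, each of which also serves as its own
proposition. We write $v$, $e$ and $c$ for the disjunctions of the $v_b$, the
$e_b$ and the $c_j$. For $b\in\{0,1\}$ and $j\in[0,3]$ the transitions are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
v_b\xrightarrow{+1}v_b, & v_b\xrightarrow{-1}v_b, & v_b\xrightarrow{0}e_b,\\
e_b\xrightarrow{-1}e_{1-b}, & v_b\xrightarrow{0}c_{2b}, & v_b\xrightarrow{0}c_{2b+1},\\
c_j\xrightarrow{-1}c_j, & c_j\xrightarrow{-1}c_{(j-1)\bmod4}, & c_j\xrightarrow{0}v_{j\bmod2}.
\end{array}
\]
Define $\beta_1=v\wedge\exists\X(e\wedge\EFop(e_0\wedge\neg\exists\X e))$, and
for $i\ge1$
\[
\beta_{i+1}=v\wedge\exists\X\mu_i,\qquad\text{where }\
\mu_i=\exists\,(c\wedge\exists\X\beta_i)\U(c_0\wedge\neg\exists\X c).
\]

\begin{lemma}\label{L bit}
The formula $\beta_i$ holds exactly in the states $(v_b,M)$ with $b=\bit_i(M)$.
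\end{lemma}

\begin{proof}
We use induction on $i$. The path from $(e_b,M)$ ends in $(e_0,0)$ if and only
if $M\equiv b\pmod2$, which settles $i=1$. Assume the statement for $i$, and put
$h(M)=\lfloor M/2^{i-1}\rfloor$. The formula $\mu_i$ can hold only in the
locations $c_j$. We show by induction on $M$ that
\[
(c_j,M)\models\mu_i\quad\Longleftrightarrow\quad j\equiv h(M)\pmod4 .
\]
For $M=0$ both sides say that $j=0$. For $M>0$, the two induction hypotheses
show that the left side holds if and only if $j\equiv h(M)\pmod2$ and $j$ is
congruent modulo $4$ to $h(M-1)$ or to $h(M-1)+1$. These two numbers differ in
parity, and $h(M)$ is one of them. So the condition is equivalent to the right
side.

It follows that $(v_b,M)\models\beta_{i+1}$ if and only if
$h(M)\bmod4\in\{2b,2b+1\}$, that is, $\bit_{i+1}(M)=b$.
\qed
\end{proof}

\begin{theorem}\label{T expression}
The following problem is $\PSPACE$-complete under logspace reductions.

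\noindent
INPUT: A $\CTL$ formula $\theta$.

\noindent
QUESTION: Does $(v_0,0)\models\theta$ hold in $\Omc_{\mathrm{fix}}$?
\end{theorem}

\begin{proof}
Write the instance of QBF as $\Phi_n$, where $\Phi_0=F$ and
$\Phi_i=\Qu_ix_i\,\Phi_{i-1}$. So in this proof the variables are numbered from
the inside out. Let $\Diamond\psi=\exists\X(c\wedge\exists\X(v\wedge\psi))$.
Then $(v_b,M)\models\Diamond\psi$ if and only if $(v_0,M)$ or $(v_1,M)$
satisfies $\psi$. Let $\theta_0$ be $F$ with each $x_i$ replaced by
$\Diamond(v_1\wedge\beta_i)$. For $i\in[n]$ put
\[
E_i(\psi)=\Diamond\,\exists\,\beta_{i+1}\U(\beta_{i+1}\wedge\psi),\qquad
\theta_i=\begin{cases}
E_i(\theta_{i-1})&\text{if }\Qu_i=\exists,\\
\neg E_i(\neg\theta_{i-1})&\text{if }\Qu_i=\forall.
\end{cases}
\]
We claim that $(v_b,M)\models\theta_i$ if and only if $\Phi_i$ is true when
$x_j=\bit_j(M)$ for all $j\in[i+1,n]$. For $i=0$ this follows from
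Lemma~\ref{L bit}. Let $i\ge1$. By the same lemma, a $\beta_{i+1}$-path stays in
one of the locations $v_0,v_1$, and it moves the counter up and down freely as
long as $\bit_{i+1}$ does not change. From the counter value $M$ it therefore
reaches exactly the values $M'$ with
$\lfloor M'/2^i\rfloor=\lfloor M/2^i\rfloor$. These agree with $M$ in all bits
above the $i^{\text{th}}$, and both values of $\bit_i$ occur among them. The
claim follows by induction on $i$.

Thus $(v_0,0)\models\theta_n$ if and only if $\Phi_n$ is true. Since
$\beta_{i+1}$ contains $\beta_i$ once and $\theta_i$ contains $\theta_{i-1}$
once, $\theta_n$ has polynomial size and can be printed in logarithmic space.
The upper bound is from \cite{Ser06}.
\qed
\end{proof}

\section{A fixed $\EF$ formula is hard for $\PNP$}\label{S EF}

By a theorem of Wagner \cite{Wag87}, the following problem is $\PNP$-complete
under polynomial time many-one reductions: is a given Boolean formula
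satisfiable, with a lexicographically greatest satisfying assignment that ends
in $0$? Negating all variables turns ``greatest'' into ``least'' and $0$ into
$1$. Next, pass to CNF in the usual way with one new variable for each
subformula, and place the new variables after the old ones. Every satisfying
assignment extends in exactly one way, so the new least satisfying assignment
extends the old one. Hence the following problem is $\PNP$-hard.

\medskip\noindent
INPUT: A CNF formula $F(x_1,\ldots,x_n)$ and an index $k\in[n]$.

\noindent
QUESTION: Is $F$ satisfiable, with $a_k=1$ in its least satisfying assignment $a$?

\medskip\noindent
With $\omega$ from (\ref{E cycle}), we define the $\EF$ formulas
\begin{align*}
\chi&=\exists\X(\Proot\wedge\forall\X\,\exists\X\,\forall\X\,\omega),\\
\eta&=\EFop\bigl(\Pup\wedge\chi\wedge
   \neg\exists\X(\Pdown\wedge\EFop(\Pdown\wedge\chi))\bigr).
\end{align*}

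\begin{theorem}\label{T EF}
For the fixed $\EF$ formula $\eta$, the following problem is $\PNP$-complete
under polynomial time many-one reductions.

\noindent
INPUT: An OCN $\Omc$ and a control location $q$ of $\Omc$.

\noindent
QUESTION: Does $(q,0)\models\eta$ hold?
\end{theorem}

\begin{proof}
Given $F$ and $k$, let $H=C\wedge\widehat F$ and $H'=H\wedge B_k^1$. Write each
of these two guards as a conjunction of disjunctions of conjunctions of atomic
guards, where $B_k^1$ counts as a disjunction with one member. Turn both syntax
trees into nets as follows. Every node becomes a control location with a
transition of effect $0$ to each of its children. A leaf with atomic guard $g$
is the location $g_0$ of a fresh copy of the cycle of $g$. The two roots $r$
(for $H$) and $r'$ (for $H'$) are labelled with $\Proot$. Add two locations
$\Pup$ and $\Pdown$, labelled with their own names, and the transitions
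\[
\Pup\xrightarrow{+1}\Pup,\quad
\Pup\xrightarrow{-1}\Pdown,\quad
\Pdown\xrightarrow{-1}\Pdown,\quad
\Pup\xrightarrow{0}r',\quad
\Pdown\xrightarrow{0}r .
\]
This net can be computed in logarithmic space. By (\ref{E cycle}), we have
$(\Pup,M)\models\chi$ if and only if $M\models H'$, and $(\Pdown,M)\models\chi$
if and only if $M\models H$. Therefore $(\Pup,0)\models\eta$ if and only if some
number satisfies $H'$ while no smaller number satisfies $H$. In other words, $H$
is satisfiable and its least solution satisfies $B_k^1$.

Whether $M\models H$ depends only on $M\bmod N$. So the least solution of $H$,
if there is one, is smaller than $N$. By Lemma~\ref{L code}(3) and
(\ref{E matrix}), the solutions below $N$ are exactly the codes of the
satisfying assignments of $F$. By Lemma~\ref{L code}(1), the least of them is
$\code{a}$ for the least satisfying assignment $a$. By Lemma~\ref{L code}(2), it
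satisfies $B_k^1$ if and only if $a_k=1$. This proves the lower bound. The upper
bound is from \cite{GMT09}.
\qed
\end{proof}

\end{document}
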